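\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\let\rho=\varrho
\let\epsilon=\varepsilon

\title{Computing the Sparse Parts of a Polynomial Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
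The $t$-sparse part of a polynomial ideal is the ideal generated by its elements with at most $t$ terms.
For $t=2$ this is the binomial part, which can be computed. For $t\ge 3$ it is undecidable even whether it
is zero. Working over the algebraic numbers, we show that binomials are the source of this obstruction.
First we compute all sparse parts of every ideal whose primary components have the same unit lattices as
their radicals. This covers all radical ideals and all ideals whose associated primes contain no binomials.
Then we prove a converse and obtain a classification. For a prime ideal $\fp$ in at least three
indeterminates, the sparse parts of the $\fp$-primary ideals are computable if and only if $\fp$ is principal
or its unit lattice is zero. The general algorithm uses the recent effective form of Vojta's inequality.
The classification does not depend on it.
\end{abstract}

\keywords{sparse part, binomial part, unit lattice, short polynomial, undecidability}
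\subjclass[2020]{Primary 13P05; Secondary 03D35, 11D61, 13F65.}

\maketitle

\section{Introduction}

Let $K$ be the field of algebraic numbers, and let $P=K[x_1,\dots,x_n]$. We write $\#f$ for the number of
terms in the support of a polynomial $f$, and we call $f$ a \emph{$t$-nomial} if $\#f\le t$. The ideal
$\Sp_t(I)$ generated by all $t$-nomials in an ideal $I\subseteq P$ will be called the \emph{$t$-sparse part}
of $I$. Thus $\Sp_2(I)$ is the binomial part $\Bin(I)$. In this paper we ask for which ideals the higher
sparse parts can be computed.

Jensen, Kahle and Katth\"an \cite{JKK} showed how to decide whether an ideal contains a binomial, and they
proposed this as a first step towards finding sparse polynomials. Kreuzer and Walsh \cite{KW} computed
generators of $\Bin(I)$ for every ideal $I$. No such result holds for more terms: whether $\Sp_t(I)\ne 0$ is
undecidable for $t=3$ by Boege, Hofer and Kahle \cite{BHK}, and for every $t\ge3$ by Hofer \cite{Hof}.
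Their ideals are not radical, and the case of radical ideals is left open in \cite{BHK}. The existence of a
$t$-nomial is known to be decidable over finite fields, and for $t=3$ and squarefree univariate polynomials
(see \cite[Section~6]{BHK}, which builds on \cite{DS} and \cite{BL}). For $t\ge4$ the univariate problem is
listed as open in \cite{Hof}. The methods of \cite{GRT} and \cite{HMPS} find sparse polynomials up to a given
height or degree.

Computing $\Sp_t(I)$ asks for more than finding one $t$-nomial. We have to know that none of the infinitely
many others enlarges the ideal found so far.

\begin{example}
For $c\in K^\times$, consider the radical ideal
$$
I=\langle x+y-1,\,z-1\rangle\cap\langle cx+y-1,\,z-2\rangle\subseteq K[x,y,z].
$$
It contains the trinomial $g=(z-1)(z-2)$. If $c=2^k$ with $k\in\NN$, then $I=\langle g,\,xz^k+y-1\rangle$,
so $\Sp_3(I)=I$. If $c\notin 2^{\ZZ}$, then $\Sp_3(I)=\langle g\rangle$. To see this, set $z=1$ and $z=2$, and
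use that the only trinomials divisible by $x+y-1$ are its monomial multiples \cite[Proposition~4.10]{Hof}.
\end{example}

It turns out that nilpotent elements are harmless unless they destroy binomials. For a prime ideal $\fp$, let
$Y$ be the set of indeterminates not contained in $\fp$, and let $J_\fp$ be the ideal generated by the
binomials in $\fp\cap K[Y]$. We call a $\fp$-primary ideal \emph{tame} if it contains $J_\fp$, and we call an
ideal \emph{tame} if it is a finite intersection of tame primary ideals. Every radical ideal is tame.
So is every ideal whose associated primes satisfy $J_\fp=0$, whatever its multiplicities and embedded
components are.

\begin{theorem}\label{thm:A}
There is an algorithm which, given $t\ge1$ and a tame ideal $I\subseteq P$, computes generators of $\Sp_t(I)$.
\end{theorem}

In particular, one can compute the ideal generated by all trinomials vanishing on a given variety, and decide
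whether the variety is defined by trinomials. The next theorem shows that, apart from principal ideals, the
hypothesis cannot be dropped at any prime where it is a restriction.

\begin{theorem}\label{thm:B}
Let $n\ge3$. For a prime ideal $\fp\subseteq P$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $t\ge1$, there is an algorithm computing $\Sp_t(\fq)$ for all $\fp$-primary ideals $\fq$.
\item[(b)] The ideal $\fp$ is principal, or $J_\fp=0$.
\end{enumerate}
\end{theorem}

Since $J_\fp$ is computed by the algorithm of \cite{KW}, the binomial part tells us whether the higher sparse
parts are computable.

Theorem~\ref{thm:A} uses one very recent input, the effective solution of $S$-unit equations
(Theorem~\ref{thm:units}). It rests on the effective form of Vojta's inequality, which appeared in
December 2026 \cite{AAC,OAI} and is so far available only in preprint form. This input is not needed if $I$ is
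primary or if $J_\fp=0$ for all associated primes of $I$. It is not needed for Theorem~\ref{thm:B} either.

The proofs are built up as follows. In Section~\ref{sec:tame} we recall unit lattices and compute tame primary
decompositions. In Section~\ref{sec:gaps} we prove that a sparse element of any primary ideal splits into
pieces whose exponents have bounded differences modulo the unit lattice of the radical
(Corollary~\ref{cor:gap}). This is an extension of the Wronskian method of Brownawell and Masser \cite{BM} and
Voloch \cite{Vol} to rings with nilpotents. In Section~\ref{sec:alg} we deduce that the minimal sparse elements
of a tame ideal form finitely many families, each of which satisfies linear recurrences over $P$. This yields
Algorithm~\ref{alg:main} and Theorem~\ref{thm:A}.

In Section~\ref{sec:undec} we use the same splitting in the opposite direction and prove Theorem~\ref{thm:B}.
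The idea of reading quadratic equations for exponents from truncated exponentials is taken from \cite{BHK}, and
a related encoding occurs in \cite{Don}. The constructions in \cite{BHK} and \cite{Hof} classify the short
elements of specially designed ideals. This is not possible for an arbitrary prime. Instead, we choose shortest
elements whose shape we do not need to know, place them far apart, and count terms.

For standard algorithms such as primary decomposition and normalization we refer to \cite{GP}.

\section{Unit Lattices and Tame Ideals}\label{sec:tame}

The following notation is attached to a prime ideal $\fp\subseteq P$ throughout the paper. Let $Y$ and $Z$ be
the sets of indeterminates outside and inside $\fp$, respectively. Let $F$ be the quotient field of $P/\fp$,
and denote residue classes in $F$ by a bar. The \textbf{unit lattice} of $\fp$ is
$$
\Lambda=\{a\in\ZZ^Y\mid \bar x^a\in K\},
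$$
and its \textbf{associated character} $\rho:\Lambda\to K^\times$ is given by $\rho(a)=\bar x^a$. Both can be
computed by \cite[Section~5]{KW}. The ideal $J_\fp$ is the lattice ideal of $(\Lambda,\rho)$. So $J_\fp=0$ if
and only if $\Lambda=0$, and a $\fp$-primary ideal $\fq$ is tame if and only if $x^a=\rho(a)$ holds in
$P_\fp/\fq P_\fp$ for all $a\in\Lambda$.

As $K$ is algebraically closed, the group $\ZZ^Y/\Lambda$ is torsion-free. We fix a splitting
$\ZZ^Y=\Lambda\oplus\ZZ^m$ and let $y_1,\dots,y_m$ be the Laurent terms given by the standard basis
$e_1,\dots,e_m$ of $\ZZ^m$. Every $u\in\ZZ^Y\times\NN^Z$ then has components $\lambda(u)\in\Lambda$,
$b(u)\in\ZZ^m$ and $u_Z\in\NN^Z$ with
$$
x^u=x^{\lambda(u)}\,y^{b(u)}\,x^{u_Z}.
$$
By construction, $\bar y^{\,b}\in K$ implies $b=0$. We use the maximum norm on $\ZZ^m$.

\begin{example}\label{ex:tame}
\begin{enumerate}
\item[(a)] The prime $\langle x+y-1,\,x-z+1\rangle$ has $\Lambda=0$, since $x$, $1-x$ and $1+x$ are
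multiplicatively independent modulo constants. All its primary ideals are tame.
\item[(b)] If $\fp=\langle p\rangle$ and $\Lambda\ne0$, then a primitive vector in $\Lambda$ gives an
irreducible binomial in $\fp$. Hence $p$ is a binomial. It follows that a principal ideal is tame if its
generator has no repeated binomial factor.
\item[(c)] The ideal $\langle (x-z)^2,\ kx-y-(k-1)z\rangle$ of \cite{JKK} is primary but not tame, because the
binomial $x-z$ lies only in its radical.
\end{enumerate}
\end{example}

\begin{algorithm}{\bf (Computing a Tame Primary Decomposition)}\label{alg:dec}\\
Given a tame ideal $I$, the steps below write $I$ as an intersection of tame primary ideals.
\begin{enumerate}
\item[(1)] Compute the associated primes $\fp_1,\dots,\fp_k$ of $I$ and the ideals $J_{\fp_i}$.
\item[(2)] For $N=1,2,\dots$, compute the $\fp_i$-primary component $\fq_i$ of $I+J_{\fp_i}+\fp_i^N$ for every
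$i$. As soon as $I=\fq_1\cap\dots\cap\fq_k$, return these ideals.
\end{enumerate}
\end{algorithm}

\begin{proof}
The ideals $\fq_i$ are tame and contain $I$. An intersection of finitely many tame $\fp$-primary ideals is tame
and $\fp$-primary. So $I$ has a minimal primary decomposition with tame components $\fq_i'$. For large $N$ we
have $\fp_i^N\subseteq\fq'_i$, and thus $\fq_i\subseteq\fq_i'$, for all $i$. Then the loop stops.
\end{proof}

\begin{remark}
Let $I$ be an ideal in a polynomial ring over a number field. The linear relations among finitely many terms
modulo $IP$ are spanned by those modulo $I$. Therefore $\Sp_t(IP)=\Sp_t(I)P$. So Theorem~\ref{thm:A} also
computes $\Sp_t(I)$ whenever $IP$ is tame, for instance if $I$ is radical.
\end{remark}

\section{Gaps in Vanishing Sums}\label{sec:gaps}

We start in the field $F$ and add nilpotent elements afterwards.

\begin{lemma}\label{lem:ratio}
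Given a finite-dimensional $K$-subspace $E\subseteq F$, one can compute a number $B$ such that
$\bar y^{\,b}E\cap E\neq0$ implies $\|b\|\le B$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Compute a normal projective variety with function field $F$, and an effective divisor
$D$ on it such that $\dv(\varphi)+D\ge0$ for all non-zero $\varphi\in E$. If $\bar y^{\,b}=\varphi/\psi$ with
$\varphi,\psi\in E$, then $\dv(\bar y^{\,b})$ is a difference of two effective divisors of degree $\deg D$.
So all its coefficients have absolute value at most $\deg D$. The map $b\mapsto\dv(\bar y^{\,b})$ is given by a
computable integer matrix. It is injective, because a function with zero divisor lies in $K$. This bounds $b$.
\end{proof}

\begin{proposition}\label{prop:gap}
Given a finite-dimensional $K$-subspace $E\subseteq F$ and $t\ge1$, one can compute a number $B\ge0$ with the
following property. Suppose that
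$$
\bar y^{\,b_1}\varphi_1+\dots+\bar y^{\,b_s}\varphi_s=0
\qquad\text{with }s\le t,\ b_i\in\ZZ^m,\ \varphi_i\in E,
$$
and that $S\subseteq\{1,\dots,s\}$ satisfies $\|b_i-b_j\|>B$ for all $i\in S$ and $j\notin S$. Then
$\sum_{i\in S}\bar y^{\,b_i}\varphi_i=0$.
\end{proposition}

\begin{proof}
Expand the $\varphi_i$ in a basis $\epsilon_1,\dots,\epsilon_d$ of $E$. We get a $K$-linear relation among the
at most $td$ elements $\bar y^{\,b_i}\epsilon_k$. It is a sum of relations with minimal support. So it is enough
to find $B$ such that any two exponents $b_i$ occurring in a minimal relation have distance at most $B$.

Write a minimal relation as $w_0+\dots+w_r=0$, where $1\le r<td$ and $w_l=c_l\,\bar y^{\,\beta_l}\epsilon_{k_l}$
with $c_l\in K^\times$. Then $w_1,\dots,w_r$ are linearly independent over $K$. Consider the partial
derivatives of $F$ with respect to a transcendence basis over $K$. Their common kernel is $K$. Let
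$W_i\subseteq F^r$ be the $F$-span of the vectors $(\Delta w_1,\dots,\Delta w_r)$, where $\Delta$ is a product
of at most $i$ partial derivatives. If $W_i=W_{i+1}$, then $W_i$ is stable under differentiation, so its reduced
echelon basis has entries in $K$. By the independence of the $w_l$, this forces $W_i=F^r$. Hence
$W_{r-1}=F^r$, and there are operators $\Delta_1,\dots,\Delta_r$ of order less than $r$ with
$\det(\Delta_j w_l)_{1\le j,l\le r}\ne0$. They give the regular linear system
$$
\sum_{l=1}^r\frac{\Delta_jw_l}{w_l}\cdot\frac{w_l}{w_0}=-\frac{\Delta_jw_0}{w_0}\qquad(j=1,\dots,r).
$$

By the product rule, $\Delta(\bar y^{\,\beta}\epsilon_k)/(\bar y^{\,\beta}\epsilon_k)$ is a polynomial in
$\beta$ with coefficients in $F$. Let $E_1$ be the $K$-span of $1$ and of these coefficients, for all $k$ and
all $\Delta$ of order less than $td$. Let $E_2$ be the span of all products of $td$ elements of $E_1$. By
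Cramer's rule, $w_l/w_0$ is a quotient of two non-zero elements of $E_2$. Thus $\bar y^{\,\beta_l-\beta_0}$ is a
quotient of two non-zero elements of the span of $E\cdot E_2$. This space depends only on $E$ and $t$, and any
summand can play the role of $w_0$. Now apply Lemma~\ref{lem:ratio}.
\end{proof}

Next let $\fq$ be any $\fp$-primary ideal, and let $A=P_\fp/\fq P_\fp$. This Artinian local ring contains
$P/\fq$. It has a coefficient field containing $K$, which we identify with $F$. To compute one, choose a
maximal set $U$ of indeterminates which is independent modulo $\fp$, and take the separable subalgebra of the
finite-dimensional $K(U)$-algebra $A$ (see \cite[Section~3]{KW}).

\begin{lemma}\label{lem:coord}
Let $\xi_1,\dots,\xi_d:A\to F$ be the coordinates with respect to an $F$-basis of $A$. One can compute a
finite-dimensional $K$-subspace $E\subseteq F$ such that $\xi_\iota(x^u)\in\bar y^{\,b(u)}E$ for all $\iota$ and
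all $u\in\ZZ^Y\times\NN^Z$.
\end{lemma}

\begin{proof}
For $x_i\in Y$, write $x_i=\bar x_i(1+n_i)$ in $A$ with $n_i$ nilpotent. These $n_i$ and the nilpotent elements
$x_i\in Z$ generate a finite-dimensional $K$-subalgebra $W$ of $A$. It contains the inverses of the $1+n_i$. Since
$\bar x^{\lambda(u)}\in K$, we get $x^u\in\bar y^{\,b(u)}W$. Take $E=\sum_\iota\xi_\iota(W)$.
\end{proof}

Applying Proposition~\ref{prop:gap} to each coordinate, we obtain the following.

\begin{corollary}\label{cor:gap}
Given a $\fp$-primary ideal $\fq$ and $s\ge1$, one can compute $B\ge0$ with the following property. Let
$\sum_{i=1}^s c_ix^{u_i}\in\fq$ with $c_i\in K$, and join $i$ and $j$ by an edge if $\|b(u_i)-b(u_j)\|\le B$.
Then the subsum over each connected component of this graph lies in $\fq$.
\end{corollary}

\section{Computing the Sparse Parts of a Tame Ideal}\label{sec:alg}

A \textbf{Presburger set} is a subset of $\NN^d$ defined by a first-order formula over $(\ZZ,+,<)$. By
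\cite{GS}, every such set can be written effectively as a finite union of \textbf{linear sets}
$p_0+\NN p_1+\dots+\NN p_r$ with $p_j\in\NN^d$. By a \textbf{character} of $\ZZ^d$ we mean a homomorphism to
$K^\times$. The next proposition is the place where tameness is used.

\begin{proposition}\label{prop:types}
Let $\fq$ be a tame primary ideal, and let $s\ge1$. One can compute a character $\chi$ of $\ZZ^n$, a partition of
$(\NN^n)^s$ into finitely many Presburger sets $C$, and for each $C$ a matrix $\Gamma_C$ over $K$ with $s$
columns, such that for all $(u_1,\dots,u_s)\in C$ and $c\in K^s$ we have
$$
\sum_{i=1}^s c_ix^{u_i}\in\fq\quad\Longleftrightarrow\quad
\Gamma_C\cdot\bigl(c_1\chi(u_1),\dots,c_s\chi(u_s)\bigr)^{\rm tr}=0.
$$
If the radical of $\fq$ has unit lattice zero, then $\chi=1$.
\end{proposition}

\begin{proof}
Let $\chi(u)=\rho(\lambda(u))$. As $\fq$ is tame, we have $x^u=\chi(u)\,y^{b(u)}x^{u_Z}$ in $A$. Choose $\delta$
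with $x_j^\delta\in\fq$ for all $x_j\in Z$, and take $B$ from Corollary~\ref{cor:gap}. The \emph{type} of
$(u_1,\dots,u_s)$ consists of the graph in that corollary, the differences $b(u_i)-b(u_j)$ along its edges, and
the entries of the vectors $(u_i)_Z$ truncated at $\delta$. There are finitely many types, and each defines a
Presburger set $C$.

The sum lies in $\fq$ if and only if the subsum over each connected component $S$ does. Choose $j\in S$ and
divide by the unit $y^{b(u_j)}$ of $A$. The condition for $S$ becomes
$$
\sum_{i\in S}c_i\chi(u_i)\cdot y^{b(u_i)-b(u_j)}x^{(u_i)_Z}=0\qquad\text{in }A.
$$
The elements $y^{b(u_i)-b(u_j)}x^{(u_i)_Z}$ of $A$ depend only on the type. So we have a fixed system of linear
equations for the numbers $c_i\chi(u_i)$. It can be computed from normal forms at any point of $C$.
\end{proof}

Different primary components have different characters. To combine them, we need the following result.

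\begin{theorem}\label{thm:units}
Given a number field, a finite set $S$ of its places containing the archimedean ones, and $d\ge1$, one can
compute the finitely many tuples of $S$-units $(\epsilon_1,\dots,\epsilon_d)$ such that
$1+\epsilon_1+\dots+\epsilon_d=0$ and no non-empty proper subsum vanishes.
\end{theorem}

The finiteness is classical (see \cite[Chapter~6]{EG}). The effectivity is a consequence of the effective Vojta
inequality of \cite{AAC} and \cite[Theorem~A]{OAI}. The deduction is carried out, in the setting of linear
recurrences, in \cite[Sections~2 and~3]{Kra}; see also \cite{Goe}. It runs as follows. Let $V$ be an irreducible
subvariety of the above hyperplane in the torus on which no proper subsum vanishes identically. Then $V$ is of
log general type \cite[Lemma~2.1]{Kra}. The truncated counting function is bounded on $S$-unit points, so Vojta's
inequality gives a computable bound for their height outside a computable proper closed subset of $V$. One then
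repeats the argument on the components of that subset.

\begin{corollary}\label{cor:zeros}
Given characters $\psi_1,\dots,\psi_r$ of $\ZZ^d$ and $\gamma_1,\dots,\gamma_r\in K^\times$, one can write the
set of $u\in\ZZ^d$ with $\sum_i\gamma_i\psi_i(u)=0$ effectively as a finite union of cosets of sublattices.
\end{corollary}

\begin{proof}
All $\gamma_i\psi_i(u)$ are $S$-units for a suitable number field and a suitable $S$. The sum vanishes if and only
if it can be partitioned into minimal vanishing subsums. By Theorem~\ref{thm:units}, there is a computable finite
list of possibilities for the ratios of the summands in each subsum. So the zero set is a finite union of
solution sets of systems of equations of the form $(\psi_i/\psi_j)(u)=\gamma$. The solution set of such an
equation is empty or a coset. It can be read off from the exponent lattice of $\gamma$ and the values of
$\psi_i/\psi_j$ on a basis of $\ZZ^d$ (see \cite[Section~2]{KW}).
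\end{proof}

\begin{algorithm}{\bf (Computing Sparse Parts)}\label{alg:main}\\
Given a tame ideal $I\subseteq P$ and $t\ge1$, the steps below return generators of $\Sp_t(I)$.
\begin{enumerate}
\item[(1)] Write $I=\fq_1\cap\dots\cap\fq_k$ using Algorithm~\ref{alg:dec}. Let $\mathcal G=\emptyset$, and
perform Steps (2)--(5) for $s=1,\dots,t$.
\item[(2)] Apply Proposition~\ref{prop:types} to every $\fq_i$ and form the common refinement of the partitions.
For each set $C$ in it, combine the linear conditions into one matrix
$M_C(u)=(\gamma_{\iota i}\,\chi_\iota(u_i))_{\iota,i}$. Then, for $u\in C$, the kernel of $M_C(u)$ consists of
all $c\in K^s$ with $\sum_ic_ix^{u_i}\in I$.
\item[(3)] Using Corollary~\ref{cor:zeros}, compute the Presburger set $C_0$ of all $u\in C$ for which all
$s\times s$ minors of $M_C(u)$ vanish.
\item[(4)] Write $C_0$ as a finite union of linear sets $p_0+\NN p_1+\dots+\NN p_r$.
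\item[(5)] For each choice of $s-1$ rows of $M_C(u)$, let $g(u)$ be the determinant formed by these rows and the
row $(x^{u_1},\dots,x^{u_s})$. For each of the linear sets, add to $\mathcal G$ all polynomials
$$
g(p_0+k_1p_1+\dots+k_rp_r)\qquad\text{with }0\le k_j<s!.
$$
\item[(6)] Return $\mathcal G$.
\end{enumerate}
\end{algorithm}

\begin{proof}
The minors in Step~(3) are linear combinations of characters of $\ZZ^{ns}$, so all steps are effective. Let
$u\in C_0$. If the chosen rows are dependent, then $g(u)=0$. Otherwise they span the row space of $M_C(u)$, and
the vector of their signed maximal minors spans its kernel. In both cases $g(u)$ is an $s$-nomial in $I$.

Conversely, every $t$-nomial in $I$ is a sum of non-zero elements of $I$ whose supports are minimal under
inclusion and have size at most $t$. Let $f$ be such an element, with exponents $u=(u_1,\dots,u_s)\in C$. By
minimality, the kernel of $M_C(u)$ is one-dimensional. Thus $u\in C_0$, and $f$ is a scalar multiple of $g(u)$
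for a suitable choice of rows. So $\Sp_t(I)$ is generated by all polynomials $g(u)$ with $u\in C_0$.

It remains to see that the finitely many values in Step~(5) suffice. The Leibniz formula writes $g(u)$ as a sum
of $s!$ expressions $g_\sigma(u)=\gamma_\sigma\psi_\sigma(u)x^{u_{\sigma(s)}}$, where $\gamma_\sigma\in K$ and
$\psi_\sigma$ is a character of $\ZZ^{ns}$. Since $p_j$ has non-negative entries, we have
$g_\sigma(u+p_j)=\theta_{\sigma j}\,g_\sigma(u)$ for a monomial $\theta_{\sigma j}\in P$ independent of $u$.
Hence, as a function of $k_j$, the polynomial $g(p_0+\sum_ik_ip_i)$ satisfies the linear recurrence with
characteristic polynomial $\prod_\sigma(T-\theta_{\sigma j})\in P[T]$. This polynomial is monic of degree $s!$.
Reducing one index after the other, we see that all values lie in the ideal generated by those with
$k_1,\dots,k_r<s!$.
\end{proof}

This proves Theorem~\ref{thm:A}.

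\begin{remark}\label{rem:nounits}
Suppose that $I$ is primary, or that all its associated primes have unit lattice zero. Then all characters
$\chi_\iota$ in Step~(2) are equal, and the rank of $M_C(u)$ does not depend on $u$. So $C_0$ is $C$ or empty,
and Theorem~\ref{thm:units} is not used.
\end{remark}

\begin{corollary}
For a tame ideal $I$ and $t\ge1$, it is decidable whether $I$ contains a non-zero $t$-nomial, whether $I$ is
generated by $t$-nomials, and whether its zero set is defined by $t$-nomials in $I$. If $I\neq0$, one can compute
a non-zero element of $I$ with the least number of terms.
\end{corollary}

By Example~\ref{ex:tame}(b), this includes the sparsest multiple of any polynomial without repeated binomial
factors.

\section{Primary Ideals with Uncomputable Sparse Parts}\label{sec:undec}

In this section $\fp$ is a prime ideal with $\Lambda\ne0$. Let $R$ be the ring obtained from $P$ by inverting the
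indeterminates in $Y$. Extension and contraction give an effective bijection between the $\fp$-primary ideals of
$P$ and the $\fp R$-primary ideals of $R$, and $\Sp_t(\fq R)=\Sp_t(\fq)R$. So we may work in $R$, and we write
$\fp$ for $\fp R$. Take the Laurent terms given by a basis of $\Lambda$, divided by their values under $\rho$, as
new coordinates. This does not change the number of terms of any element. After renaming, we have
$$
R=K[x_1^{\pm1},\dots,x_k^{\pm1},\,y_1^{\pm1},\dots,y_m^{\pm1},\,Z]
\qquad\text{with } k\ge1\text{ and }x_1-1,\dots,x_k-1\in\fp.
$$
We write $x$ for $x_1$. Note that $\fp$ is maximal if and only if $m=0$.

\subsection*{Encoding Quadratic Equations}

\begin{lemma}\label{lem:h10}
There are $q,r\ge1$ and integers $\sigma_{li},\tau_{li}$ such that no algorithm decides, for given $\nu\in\ZZ^r$,
whether the following system has a solution in $\ZZ^q$:
\begin{equation}\tag{$S_\nu$}
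\sum_{i=1}^q(\sigma_{li}X_i+\tau_{li}X_i^2)=\nu_l\qquad(l=1,\dots,r).
\end{equation}
\end{lemma}

\begin{proof}
Start from a Diophantine equation with one parameter whose solvability in integers is undecidable \cite{Mat}.
Introduce unknowns for the parameter, the constants and all intermediate sums and products. Then express each
product by $2XX'=(X+X')^2-X^2-X'^2$, with a further unknown for $X+X'$.
\end{proof}

From now on let $s=2q+1$. For $e\ge3$, consider $D=F[z]/\langle z^e\rangle$. Write the entries of a vector
$d\in D^s$ as $d_j=\alpha_j+\beta_jz+\gamma_jz^2/2+\cdots$. Let $V_\nu$ be the set of all $d\in D^s$ with
\begin{gather*}
\alpha_1=\dots=\alpha_s,\qquad \beta_i+\beta_{q+i}=2\beta_s\quad(i=1,\dots,q),\\
\sum_{i=1}^q\Bigl(\sigma_{li}(\beta_i-\beta_s)+\tau_{li}\,\frac{\gamma_i+\gamma_{q+i}-2\gamma_s}{2}\Bigr)
=\nu_l\,\alpha_s\quad(l=1,\dots,r).
\end{gather*}

\begin{lemma}\label{lem:V}
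The set $V_\nu$ is a $D$-submodule of $D^s$. It contains a vector $(\exp(a_1z),\dots,\exp(a_sz))$ with
$a\in\ZZ^s$ if and only if $(S_\nu)$ is solvable.
\end{lemma}

\begin{proof}
The equations are $F$-linear. Multiplication by $z$ replaces $(\alpha_j,\beta_j,\gamma_j)$ by
$(0,\alpha_j,2\beta_j)$, and the equations in the first line show that the result lies in $V_\nu$ again. For
$d_j=\exp(a_jz)$ we have $(\alpha_j,\beta_j,\gamma_j)=(1,a_j,a_j^2)$. With $X_i=a_i-a_s$, the first line says
$a_{q+i}=a_s-X_i$. Given this, the second line is $(S_\nu)$.
\end{proof}

\subsection*{Primes of Positive Dimension}

We have to force a sparse polynomial to produce a vector of pure exponentials.

\begin{proposition}\label{prop:posdim}
Suppose that $\fp$ has height at least two and $m\ge1$. Then there are a number $t$, an ideal $\fq'$, and
$\fp$-primary ideals $\fq_\nu$ computable from $\nu$, such that $(S_\nu)$ is solvable if and only if
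$\Sp_t(\fq_\nu)\not\subseteq\fq'$.
\end{proposition}

\begin{proof}
All choices below are made once and do not depend on $\nu$. So they need not be effective.

\smallskip\noindent\emph{Step 1: A free module.}
Write $R=R'[x^{\pm1}]$, where $R'$ is generated by the other coordinates. Then $\fp=\fp'R+\langle x-1\rangle$ for
a non-zero prime $\fp'$ of $R'$. The ring $O=R'_{\fp'}$ is regular local, with maximal ideal $\fm\ne0$ and
residue field $F$.

Choose a non-zero $G\in R'\cap\fm^s$ with the least possible number $t_0$ of terms. We may assume
$G\notin\fm^{s+1}$. Indeed, partial derivatives do not increase the number of terms, and by the Zariski--Nagata
theorem \cite[Theorem~3.14]{Eis} one of them lowers the $\fm$-adic order by exactly one. Let $e=st_0$.

Embed $R$ in $O[[z]]$ by $x\mapsto\exp(z)$, and let $\fn=\langle\fm,z^e\rangle$. Then $O[[z]]/\fn=D$. Since $x-1$
is $z$ times a unit, the ring $A=O[[z]]/\fn^{s+1}$ is the quotient of $R_\fp$ by the ideal generated by
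$(\fp'R+\langle(x-1)^e\rangle)^{s+1}$. Its ideal
$$
N=\fn^s/\fn^{s+1}=\bigoplus_{j=0}^s\ D\,z^{ej}\otimes_F\fm^{s-j}/\fm^{s-j+1}
$$
is a free $D$-module. In the $F$-vector space $\bar N=N/zN$, the summand $\bar N_0=\fm^s/\fm^{s+1}$ has
codimension at least $s$. Let $H=R\cap\fn^s$. For $f\in H$, we denote its images in $N$ and $\bar N$ by $[f]$ and
$\bar f$. The elements $\bar f$ span $\bar N$ over $F$.

\smallskip\noindent\emph{Step 2: Short elements of $H$.}
Let $f=\sum_af_ax^a\in H$ with $f_a\in R'$, and suppose that $\#f\le e$. For $i<e$, the coefficient
$\sum_aa^if_a/i!$ of $z^i$ lies in $\fm^s$. At most $e$ of the $f_a$ are non-zero, so Vandermonde's determinant
shows $f_a\in\fm^s$ for all $a$. This has two consequences for $f\in H$.
\begin{enumerate}
\item[(i)] If $\bar f\notin\bar N_0$, then $\#f>e$.
\item[(ii)] If $f\ne0$, then $\#f\ge t_0$. In case of equality, $f=x^ag$ with $a\in\ZZ$ and $g\in R'\cap\fm^s$.
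\end{enumerate}
For $j=1,\dots,s$, choose $g_j\in H$ with the least possible number $t_j$ of terms subject to
$\bar g_j\notin\bar N_0+F\bar g_1+\dots+F\bar g_{j-1}$. This gives a third property.
\begin{enumerate}
\item[(iii)] If $\bar f\in\bar N_0+\sum_i\varphi_i\bar g_i$ with $\varphi_i\in F$ and $\varphi_j\ne0$, then
$\#f\ge t_j$.
\end{enumerate}
We set
$$
t=t_1+\dots+t_s+st_0=t_1+\dots+t_s+e.
$$
The vectors $\bar G,\bar g_1,\dots,\bar g_s$ are linearly independent. So $[G],[g_1],\dots,[g_s]$ extend to a
$D$-basis of $N$. For $v\in N$, let $v_0,v_1,v_2,\dots$ be the coordinates in this basis.

\smallskip\noindent\emph{Step 3: The ideals.}
As coefficient field of $A$ we use the image of a coefficient field of $O/\fm^{s+1}$ containing $K$. It acts on
$N$ through the subfield $F$ of $D$. Multiply the $D$-basis of $N$ by $1,z,\dots,z^{e-1}$, and extend the result
to an $F$-basis of $A$, with coordinates $\xi_1,\dots,\xi_d$. Take $E$ from Lemma~\ref{lem:coord}, and take $B$
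from Proposition~\ref{prop:gap} for sums with at most $td$ summands. Fix an integer $\ell>tB$, and let
$\eta=\bar y_1^{\,\ell}\in F$.

With an indeterminate $T$, put
$$
h_j(T)=T^j[g_j]+T^{(j+1)s}[G]\in N[T^{\pm1}]\qquad(j=1,\dots,s).
$$
Let $M_\nu\subseteq N$ be the submodule of all $\sum_jd_jh_j(\eta)$ with $(d_1,\dots,d_s)\in V_\nu$, and define
$$
\fq_\nu=\{f\in H\mid [f]\in M_\nu\},\qquad\fq'=\{f\in H\mid\bar f=0\}.
$$
These are preimages of proper ideals of $A$, so they are $\fp$-primary. The module $V_\nu$ is defined by linear
equations over $K$. Lifting a basis of their solutions to polynomials in $x$, we get generators of $M_\nu$. Thus
$\fq_\nu$ is computable from $\nu$.

If $(S_\nu)$ is solvable, choose $a\in\ZZ^s$ as in Lemma~\ref{lem:V}. Then
$$
\sum_{j=1}^sx^{a_j}\bigl(y_1^{j\ell}g_j+y_1^{(j+1)s\ell}G\bigr)
$$
is a $t$-nomial in $\fq_\nu\setminus\fq'$. For the converse, let $f$ be any $t$-nomial in $\fq_\nu\setminus\fq'$.

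\smallskip\noindent\emph{Step 4: Replacing $\eta$ by an indeterminate.}
An element $v\in N$ lies in $M_\nu$ if and only if the following conditions hold for $T=\eta$:
\begin{equation}\label{eq:star}
(T^{-j}v_j)_{j=1,\dots,s}\in V_\nu,\qquad v_0=\sum_{j=1}^sT^{(j+1)s-j}v_j,\qquad v_j=0\ \text{ for }j>s.
\end{equation}
In the coordinates $\xi_\iota$, they form a system of equations of the shape
\begin{equation}\label{eq:shape}
\sum_\iota c_\iota T^{k_\iota}\xi_\iota(v)=0\qquad\text{with }c_\iota\in K,\ k_\iota\in\ZZ.
\end{equation}

Join two terms $x^u,x^{u'}$ of $f$ by an edge if $\|b(u)-b(u')-i\ell e_1\|\le B$ for some $i\in\ZZ$. Using a
spanning tree in each connected component, choose integers $k(u)$ such that the points $b(u)-k(u)\ell e_1$ of one
component have mutual distance at most $(t-1)B$. For an edge as above we get
$|k(u)-k(u')-i|\,\ell\le tB$, and hence $i=k(u)-k(u')$. Therefore
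\begin{equation}\label{eq:sep}
\|(b(u)+i\ell e_1)-(b(u')+i'\ell e_1)\|>B
\end{equation}
unless $x^u$ and $x^{u'}$ lie in the same component and $k(u)+i=k(u')+i'$.

Let $y_1^{k\ell}f_{\kappa,k}$ be the part of $f$ formed by the terms in the component $\kappa$ with $k(u)=k$. The
subspace $N$ of $A$ is defined by the vanishing of some of the $\xi_\iota$. So Proposition~\ref{prop:gap} and
\eqref{eq:sep} with $i=i'=0$ show that $f_{\kappa,k}\in H$.

Now insert $v=[f]$ and $T=\eta$ in an equation \eqref{eq:shape}. We obtain a vanishing sum with at most $td$
summands, where the summand for $x^u$ and $\iota$ lies in $\bar y^{\,b(u)+k_\iota\ell e_1}E$. By \eqref{eq:sep}
and Proposition~\ref{prop:gap}, the summands with a given component $\kappa$ and a given value
$p=k(u)+k_\iota$ add up to zero. After division by $\eta^p$, this reads
$$
\sum_\iota c_\iota\,\xi_\iota\bigl([f_{\kappa,p-k_\iota}]\bigr)=0\qquad\text{for all }\kappa\text{ and }p.
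$$
In other words, $v(T)=\sum_k[f_{\kappa,k}]\,T^k$ satisfies \eqref{eq:shape} identically in $T$, for every $\kappa$.

Since $\bar f\ne0$, we can choose $\kappa$ with $v(T)\not\equiv0\pmod z$. Writing $f_k=f_{\kappa,k}$, we have
$\sum_k\#f_k\le t$, and \eqref{eq:star} gives
\begin{equation}\label{eq:formal}
\sum_k[f_k]\,T^k=\sum_{j=1}^sd_j(T)\,h_j(T).
\end{equation}
Here $d_j(T)=\sum_kd_{jk}T^k\in D[T^{\pm1}]$, and $(d_{1k},\dots,d_{sk})\in V_\nu$ for every $k$.

\smallskip\noindent\emph{Step 5: Counting terms.}
By the definition of $V_\nu$, all $d_j(T)$ are congruent modulo $z$ to the same Laurent polynomial
$\varphi=\sum_k\varphi_kT^k\in F[T^{\pm1}]$, and $\varphi\neq0$. After shifting the index $k$, we may assume that
the largest exponent occurring in $\varphi$ is $0$. Equation \eqref{eq:formal} shows
$\bar f_k\in\bar N_0+\sum_j\varphi_{k-j}\,\bar g_j$. So (iii) yields $\#f_j\ge t_j$ for $j=1,\dots,s$.

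If $\varphi_p\ne0$ for some $p<0$, then $\#f_{p+1}>e$ by (i). As $p+1\le0$, this would give more than $t$ terms in
total. Hence $\varphi=\varphi_0\in F^\times$, and $\bar f_{(j+1)s}=\varphi_0\bar G\neq0$ for $j=1,\dots,s$. By (ii),
each $f_{(j+1)s}$ has at least $t_0$ terms. The $2s$ distinct indices $j$ and $(j+1)s$ now account for all $t$
terms. Consequently, $f_k=0$ for every other index $k$, and $\#f_{(j+1)s}=t_0$. Again by (ii), we have
$f_{(j+1)s}=x^{a_j}G_j$ with $a_j\in\ZZ$ and $G_j\in R'\cap\fm^s$. The class of $G_j$ in $\fm^s/\fm^{s+1}$ is
$\varphi_0\bar G$, so
$$
[f_{(j+1)s}]=\varphi_0\exp(a_jz)\,[G].
$$

Thus the $[g_i]$-coordinate $T^id_i(T)$ of \eqref{eq:formal} involves only $T,\dots,T^s$. This means $d_{ik}=0$
for $|k|\ge s$. Comparing the coefficients of $T^{(j+1)s}[G]$ in \eqref{eq:formal}, we get
$$
\varphi_0\exp(a_jz)=\sum_{i=1}^sd_{i,(j-i)s}=d_{j0}\qquad(j=1,\dots,s).
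$$
Therefore $(\exp(a_1z),\dots,\exp(a_sz))\in V_\nu$, and $(S_\nu)$ is solvable by Lemma~\ref{lem:V}.
\end{proof}

\subsection*{Maximal Ideals}

We use the lemma of Haj\'os, which says that a non-zero univariate Laurent polynomial divisible by $(y-1)^i$ has
more than $i$ terms (see \cite[Lemma~2.2]{Hof}). The first case below is a truncation argument, similar to
\cite[Corollary~4.8]{Hof}.

\begin{proposition}\label{prop:max}
The conclusion of Proposition~\ref{prop:posdim} also holds if $\fp$ is maximal and $n\ge3$.
\end{proposition}

\begin{proof}
First let $k\ge2$, and put $y=x_k$. The prime $\tilde\fp=\langle x_1-1,\dots,x_{k-1}-1,Z\rangle$ has dimension one,
height $n-1\ge2$, and a non-zero unit lattice. Let $t$, $\fq'$ and $\tilde\fq_\nu$ be given by
Proposition~\ref{prop:posdim} for $\tilde\fp$. The ring $R/\tilde\fq_\nu$ is a finite torsion-free
$K[y^{\pm1}]$-module, and we can compute a basis of it. The terms in the coordinates other than $y$ span a
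finite-dimensional $K$-subspace of this module. So we can compute $\delta\ge1$ such that every coordinate of the
class of every term has at most $\delta$ terms.

The ideal $\fq_\nu=\tilde\fq_\nu+\langle(y-1)^{t\delta}\rangle$ is $\fp$-primary. For a $t$-nomial in $\fq_\nu$, the
coordinates of its class in $R/\tilde\fq_\nu$ have at most $t\delta$ terms and are divisible by
$(y-1)^{t\delta}$. Hence they vanish. This shows $\Sp_t(\fq_\nu)=\Sp_t(\tilde\fq_\nu)$, as required.

Now let $k=1$. Then $Z$ contains two distinct indeterminates $w_1,w_2$. Take $e=3$ and $t=s$, and let
$$
\mathfrak a=\langle(x-1)^3\rangle+\langle w_1,w_2\rangle^s+\langle Z\setminus\{w_1,w_2\}\rangle,
\qquad\fq'=\mathfrak a+\langle x-1\rangle.
$$
Via $x=\exp(z)$, the ring $R/\mathfrak a$ is a free $D$-module on the terms of degree less than $s$ in $w_1,w_2$.
Let $\fq_\nu$ be the preimage in $R$ of its ideal $\{\sum_jd_jw_1^{j-1}w_2^{s-j}\mid d\in V_\nu\}$. In an element
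of $\fq_\nu\setminus\fq'$, the $s$ terms $w_1^{j-1}w_2^{s-j}$ have coefficients in $K[x^{\pm1}]$ with a common
non-zero value at $x=1$. So the $s$-nomials in $\fq_\nu\setminus\fq'$ are the non-zero scalar multiples of the
polynomials $\sum_jx^{a_j}w_1^{j-1}w_2^{s-j}$ with $(\exp(a_jz))_j\in V_\nu$. Lemma~\ref{lem:V} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $J_\fp=0$, then every $\fp$-primary ideal is tame, and (a) follows from Algorithm~\ref{alg:main} and
Remark~\ref{rem:nounits}. If $\fp=\langle p\rangle$ and $J_\fp\ne0$, then $p$ is a binomial by
Example~\ref{ex:tame}(b), and it equals $x-1$ up to a unit of $R$. The $\fp$-primary ideals are the powers
$\langle p^i\rangle$. The polynomial $p^i$ has $i+1$ terms, and by the lemma of Haj\'os no non-zero multiple has
fewer. So $\Sp_t(\langle p^i\rangle)$ is $\langle p^i\rangle$ for $t>i$ and zero otherwise.

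If (b) fails, then $\fp$ has height at least two and $\Lambda\ne0$. Thus Proposition~\ref{prop:posdim} or
Proposition~\ref{prop:max} applies. An algorithm for $\Sp_t(\fq_\nu)$, followed by membership tests for $\fq'$,
would decide the solvability of $(S_\nu)$. This contradicts Lemma~\ref{lem:h10}.
\end{proof}

\begin{remark}
If (b) fails, then for the above $t$ no computable function of $\fq$ bounds the degrees of $t$-nomials needed to
generate $\Sp_t(\fq)$, since such a bound would reduce the task to linear algebra.

Two questions remain open. For $n=2$, our arguments settle all primes except the maximal ideals with
$\Lambda\ne0$. Moreover, Theorem~\ref{thm:B} concerns the whole sparse part. We do not know whether, for every
prime violating (b), it is already undecidable whether a $\fp$-primary ideal contains a non-zero $t$-nomial.
\end{remark}

\end{document}
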